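# A NEARLY SHARP QUANTITATIVE VERSION OF THE MORSE LEMMA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a $(\lambda,C)$-quasi-geodesic in a $\delta$-hyperbolic space lies within Hausdorff distance $\frac{19}{6}\lambda^2(C+\delta)$ of any geodesic with the same endpoints. The constant of Gouëzel and Shchur was $92$, and we prove that no constant below $3$ is possible. We also find the optimal coefficient of $C$ and, for strongly hyperbolic spaces, the exact optimal bound.

## 1. Introduction

According to the Morse lemma, quasi-geodesics in a Gromov-hyperbolic space stay close to geodesics. Let $A(\lambda,C,\delta)$ be the supremum of the Hausdorff distances between a $(\lambda,C)$-quasi-geodesic and a geodesic with the same endpoints, over all $\delta$-hyperbolic spaces. Its order of magnitude $\lambda^2(C+\delta)$ was identified by Shchur [Shc13]. Gouëzel and Shchur [GS19] repaired a gap in that paper, optimized the argument, and obtained $A(\lambda,C,\delta)\leqslant 92\lambda^2(C+\delta)$. To our knowledge this is the best bound in the literature. Our main result is the following.

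**Theorem 1.1.** *Let $Q$ be a $(\lambda,C)$-quasi-geodesic in a $\delta$-hyperbolic space $X$, and let $G$ be a geodesic segment joining its endpoints. Then*
$$HD(Q,G)\leqslant \Big(\lambda^2+\frac12\Big)C+\min\Big(3\lambda^2+\frac12,\ \frac{19}{6}\lambda^2\Big)\delta .$$
*In particular, $HD(Q,G)\leqslant\frac{19}{6}\lambda^2(C+\delta)$.*

Our conventions are those of [GS19]. For $\lambda\geqslant1$ and $C\geqslant0$, a $(\lambda,C)$-quasi-geodesic is the image of a possibly discontinuous map $f:[a,b]\to X$ with
$$\lambda^{-1}|t-s|-C\leqslant d(f(s),f(t))\leqslant\lambda|t-s|+C .$$
The Gromov product is $(x,y)_o=(d(x,o)+d(y,o)-d(x,y))/2$. The space $X$, which need not be geodesic, is $\delta$-hyperbolic if $(x,z)_o\geqslant\min((x,y)_o,(y,z)_o)-\delta$ for all $x,y,z,o$. We write $HD$ for the Hausdorff distance.

The next two results show that little room is left in Theorem 1.1.

**Theorem 1.2.** *For all $\lambda>1$ and $\delta>0$, one has $A(\lambda,0,\delta)\geqslant3\delta$. Moreover, $A(\lambda,0,\delta)\to3\delta$ as $\lambda$ decreases to $1$.*

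Following Nica and Špakula [NŠ16], call $X$ *strongly hyperbolic* with parameter $\varepsilon>0$ if $e^{-\varepsilon(x,z)_o}\leqslant e^{-\varepsilon(x,y)_o}+e^{-\varepsilon(y,z)_o}$ for all $x,y,z,o$. Such a space is $(\log 2)/\varepsilon$-hyperbolic. Examples include CAT$(-1)$ spaces and Green metrics of symmetric, finitely supported random walks on hyperbolic groups [NŠ16]. In this class we solve the extremal problem completely.

**Theorem 1.3.** *Let $\lambda>1$, $C\geqslant0$ and $\varepsilon>0$. Put $\theta=(\lambda^2-1)/(\lambda^2+1)$ and*
$$\Phi(\lambda)=2\log2+\sum_{i\geqslant1}\Big(\log\frac{1+\theta^i}{1-\theta^i}+\theta^i\log(\theta^{-2i}-1)\Big).$$
*The supremum of $HD(Q,G)$, over all $(\lambda,C)$-quasi-geodesics $Q$ in strongly hyperbolic spaces with parameter $\varepsilon$ and all geodesics $G$ joining their endpoints, equals*
$$\Big(\lambda^2+\frac12\Big)C+\frac{\Phi(\lambda)}{\varepsilon}.$$

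Theorems 1.1 and 1.3 give, for $\lambda>1$ and $\delta>0$,
$$\frac{\Phi(\lambda)}{\log 2}\,\delta\ \leqslant\ A(\lambda,C,\delta)-\Big(\lambda^2+\frac12\Big)C\ \leqslant\ \Big(3\lambda^2+\frac12\Big)\delta .$$
The coefficient of $C$ is therefore optimal for every $\lambda>1$. Viewing the series as a Riemann sum, one finds $\Phi(\lambda)\sim(\log2+\pi^2/8)\lambda^2$ as $\lambda\to\infty$, so the left side is asymptotic to $2.779\ldots\lambda^2\delta$. By Theorem 1.2, the best constant that can replace $92$ lies in $[3,19/6]$. We do not determine its exact value.

From [Shc13] and [GS19] we keep the idea of following nested subarcs of $Q$ according to their progress from a given point of $Q$ towards $G$. The use of Gromov products for this purpose, and our choice of reference point on $G$, come from the optimizations listed at the end of [GS19]. The new ingredient is a family of affine recursions for the lengths of these subarcs, which replaces projections on quasiconvex sets. Unlike the theorem of [GS19], our results have not been checked in a proof assistant.

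## 2. Proof of the main theorem

Increasing $\lambda$ slightly and passing to the limit at the end, we may assume $\lambda>1$. Throughout the paper,
$$K=\lambda^2,\qquad \theta=\frac{K-1}{K+1},\qquad 1-\theta=\frac2{K+1}.$$

Both notions of hyperbolicity say that $D=d$ satisfies
$$D(x_1,x_2)+D(x_3,x_4)\leqslant\Psi\big(D(x_1,x_3)+D(x_2,x_4),\ D(x_1,x_4)+D(x_2,x_3)\big) \tag{2.1}$$
for all quadruples. Here $\Psi(p,q)=\max(p,q)+2\delta$ for $\delta$-hyperbolicity, and $\Psi(p,q)=\frac2\varepsilon\log(e^{\varepsilon p/2}+e^{\varepsilon q/2})$ for strong hyperbolicity. In both cases $\Psi$ is nondecreasing, $\Psi\geqslant\max$, and $\Psi(p+r,q+r)=\Psi(p,q)+r$.

The next lemma will serve both to regularize quasi-geodesics and to build examples. Its proof adapts the argument showing that injective hulls preserve hyperbolicity; see [Dre84] and [Lan13, Proposition 1.3].

**Lemma 2.1.** *Let $d_0$ be a pseudometric on a set $Z$. Let $D:Z\times Z\to[-\infty,\infty)$ be a symmetric function satisfying (2.1) and $D\leqslant d_0$. Then some pseudometric $d$ with $D\leqslant d\leqslant d_0$ satisfies (2.1).*

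*Proof.* The infimum of a chain of pseudometrics is a pseudometric. By Zorn's lemma, there is thus a minimal pseudometric $d$ with $D\leqslant d\leqslant d_0$. If $d(x,y)>\eta>0$, adding a shortcut of length $d(x,y)-\eta$ between $x$ and $y$ produces a smaller pseudometric, which cannot dominate $D$. Hence there are $x',y'$ with
$$D(x',y')>d(x',x)+d(x,y)+d(y,y')-\eta .$$
Take four points and write $d_{ij}=d(x_i,x_j)$. If $d_{12}$ or $d_{34}$ vanishes, (2.1) follows from the triangle inequality. Otherwise, apply the above to $(x_1,x_2)$ and $(x_3,x_4)$, and put $r=\sum d(x_i,x_i')$. Using (2.1) for $D$ at the points $x_i'$, and then $D\leqslant d$, we get
$$d_{12}+d_{34}+r-2\eta\leqslant\Psi(d_{13}+d_{24}+r,\ d_{14}+d_{23}+r).$$
Cancel $r$ and let $\eta\to0$. □

When using this lemma, we tacitly identify points at distance zero.

**Lemma 2.2.** *Let $Q$ be a $(\lambda,C)$-quasi-geodesic in a metric space $X$ satisfying (2.1). In some metric space containing $X$ and satisfying (2.1), there is a path $t\mapsto\gamma_t$ with the same endpoints as $Q$, at Hausdorff distance at most $C/2$ from $Q$, such that*
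$$|t-s|/K-2C\leqslant d(\gamma_s,\gamma_t)\leqslant|t-s|. \tag{2.2}$$

*Proof.* Rescale the parametrization $f:[a,b]\to X$ so that $|t-s|/K-C\leqslant d(f(s),f(t))\leqslant|t-s|+C$. For $t\in J=[a-C/2,b+C/2]$, let $\bar t$ be the closest point of $[a,b]$, and put $r(t)=C/2-|t-\bar t|$. If $\bar s\neq\bar t$, then $|t-s|=|\bar t-\bar s|+|t-\bar t|+|s-\bar s|$. It follows that, for all $s,t\in J$,
$$d(f(\bar s),f(\bar t))\leqslant r(s)+|t-s|+r(t).$$
So if we join each $t\in J$ to $f(\bar t)$ by a link of length $r(t)$, the resulting pseudometric $d_0$ on $X\sqcup J$ agrees with $d$ on $X$. Apply Lemma 2.1 with $D=d$ on $X\times X$ and $D=-\infty$ elsewhere, and let $\gamma_t$ be the image of $t$.

The path $\gamma$ is $1$-Lipschitz, $d(\gamma_t,f(\bar t))\leqslant r(t)\leqslant C/2$, and $r$ vanishes at both ends of $J$. If $\bar s\neq\bar t$, then
$$d(\gamma_s,\gamma_t)\geqslant|\bar t-\bar s|/K-C-r(s)-r(t)\geqslant|t-s|/K-2C.$$
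If $\bar s=\bar t$, then $|t-s|\leqslant C$ and the lower bound is trivial. □

From now on, $\gamma:[a,b]\to X$ satisfies (2.2) and $G$ joins $\gamma_a$ to $\gamma_b$. Let $y(t)$ be the point of $G$ at distance $(\gamma_t,\gamma_b)_{\gamma_a}$ from $\gamma_a$. It moves continuously from $\gamma_a$ to $\gamma_b$, so it covers $G$. Therefore
$$HD(Q,G)\leqslant C/2+\sup_t d(\gamma_t,y(t)). \tag{2.3}$$

Fix a parameter, which we may take to be $0$, and put $o=\gamma_0$ and $y=y(0)$. We abbreviate $|x|=d(o,x)$ and $(x,x')=(x,x')_o$. Let $g=(\gamma_a,\gamma_b)$. The choice of $y$ gives $|\gamma_a|-d(\gamma_a,y)=|\gamma_b|-d(\gamma_b,y)=g$, whence
$$m:=(\gamma_a,y)=(\gamma_b,y)=(|y|+g)/2 .$$
Hyperbolicity gives $g\geqslant m-\delta$, so
$$|y|\leqslant m+\delta\leqslant g+2\delta. \tag{2.4}$$

All intervals $[s,t]$ to which we assign a width or a level will satisfy $a\leqslant s\leqslant0\leqslant t\leqslant b$. The *width* of $[s,t]$ is the real number $w=w(s,t)=(t-s)/K-2C$. We say that $[s,t]$ *has level $h$* if $(\gamma_s,\gamma_t)\geqslant h$. In that case (2.2) gives
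$$|\gamma_s|+|\gamma_t|\geqslant w+2h. \tag{2.5}$$
The left side is at most $t-s=Kw+2KC$, so
$$h\leqslant KC+\frac{K-1}2\,w. \tag{2.6}$$
Suppose in addition that $[s',t']\subseteq[s,t]$ has width $w'$ and level $h'$. By (2.2) and (2.5),
$$K(w-w')\geqslant d(\gamma_s,\gamma_{s'})+d(\gamma_t,\gamma_{t'})\geqslant w+w'+2h+2h'-2(\gamma_s,\gamma_{s'})-2(\gamma_t,\gamma_{t'}).$$
This is our basic recursion, in which $C$ no longer appears:
$$w'\leqslant\theta w+(1-\theta)\big[(\gamma_s,\gamma_{s'})+(\gamma_t,\gamma_{t'})-h-h'\big]. \tag{2.7}$$

For the rest of this section, we increase $\delta$ slightly and rescale. We may then assume that $\delta=1$ and that the hyperbolicity inequality is always strict. We will prove the following estimate.

**Proposition 2.3.** *Let $M\geqslant1$ and $0\leqslant p\leqslant q$ be integers, and let $\alpha=1+2/(1-\theta^M)$. Then $|y|\leqslant KC+B$, where*
$$B=2+M+p+q+\frac{K-1}2\big(1+2\theta^p+\alpha\theta^q\big).$$

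*Proof of Theorem 1.1 from the proposition.* By (2.3), it suffices to choose the integers so that $B-3K\leqslant\min(1/2,K/6)$.

*Case 1: $K\leqslant3$.* For $M=1$ we have $\alpha=K+2$. The choices $(p,q)=(0,0)$ and $(0,1)$ give respectively
$$B-3K=\frac{(K-1)^2}2\qquad\text{and}\qquad B-3K=\frac{(K-1)(K-3)}2+\frac2{K+1}. \tag{2.8}$$
Both functions are convex. Evaluating at the endpoints shows that the first is at most $K/6$ on $[1,7/4]$, and the second is at most $K/6$ on $[7/4,3]$.

*Case 2: $K\geqslant3$.* Let $\tau=\log(1/\theta)$. For $c\geqslant1$, write $(\log c)/\tau=n+x$ with $n$ an integer and $0\leqslant x<1$. By convexity, $c\theta^n=\theta^{-x}\leqslant1+2x/(K-1)$. Hence
$$n+\frac{K-1}2\,c\theta^n\leqslant\frac{\log c}\tau+\frac{K-1}2 .$$
Let $p\leqslant q$ be the values of $n$ for $c=2$ and $c=\alpha$. With $u=\theta^{-M}-1$, we obtain
$$B\leqslant\frac12+\frac{3K}2+\frac{\log F}\tau,\qquad F=2\alpha\theta^{-M}=10+6u+\frac4u .$$
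We need $\log F\leqslant3K\tau/2$. Since $\tau\geqslant2/K+2/(3K^3)$ and $e^3>20.08$, it is enough to find $M$ with
$$F\leqslant20.08+20/K^2. \tag{2.9}$$

If $K\leqslant4.8$, take $M=1$. Then $F=8+2K+12/(K-1)$ is at most $20.8$ by convexity, while the right side of (2.9) exceeds $20.9$.

If $K\geqslant4.8$, put $\beta=1.84+5/(3K^2)$ and $u_\pm=\beta(1\pm1/K)-1>0$. As $(1+u_+)/(1+u_-)=1/\theta$, some $M\geqslant1$ gives $u\in[u_-,u_+]$. We have $K^{-2}\leqslant0.044$ and $\beta^2\leqslant3.67$, so
$$u_-u_+=(\beta-1)^2-\beta^2K^{-2}\geqslant0.7056+(2.8-3.67)K^{-2}>2/3 .$$
Therefore $F\leqslant10+6(u+u_-u_+/u)\leqslant10+6(u_-+u_+)=12\beta-2$, which is (2.9). □

We turn to Proposition 2.3. The continuous function $\pi(t)=(\gamma_t,y)$ vanishes at $0$ and equals $m$ at $a$ and $b$. Put $s_0=a$ and $t_0=b$. For each integer $1\leqslant n\leqslant m$, let $s_n$ be the smallest point of $[a,0]$, and $t_n$ the largest point of $[0,b]$, at which $\pi=m-n$. The intervals $[s_n,t_n]$ are nested, and we denote their widths by $w_n$. Since $\pi\geqslant m-n$ on $[a,s_n]\cup[t_n,b]$, hyperbolicity shows that
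$$\text{every interval containing }[s_n,t_n]\text{ has level }m-n-1. \tag{2.10}$$
For $n\geqslant1$, strict hyperbolicity gives $\pi(t_n)>\min((\gamma_{t_n},\gamma_{t_{n-1}}),\pi(t_{n-1}))-1$, and similarly for $s_n$. Thus
$$(\gamma_{t_n},\gamma_{t_{n-1}})<m-n+1,\qquad(\gamma_{s_n},\gamma_{s_{n-1}})<m-n+1. \tag{2.11}$$

The key step is a bound on $w_M$ that does not depend on the length of $\gamma$.

**Lemma 2.4.** *For every integer $1\leqslant M\leqslant m$, one has $w_M\leqslant4+2/(1-\theta^M)$.*

*Proof of Proposition 2.3 from the lemma.* By (2.4), we may assume $m\geqslant1+M+p+q$. Inserting (2.10) and (2.11) in (2.7) gives $w_n-3\leqslant\theta(w_{n-1}-3)$. The lemma says that $w_M-3\leqslant\alpha$. So for $n=M+q-p$, the interval $[s_n,t_n]$ has level $m-n-1\geqslant 2p$ and width at most $3+\alpha\theta^{q-p}$.

We shrink it further by moving one end at a time. Let $[s,t]$ have width $w$ and level $h\geqslant2$. As $|\gamma_s|,|\gamma_t|\geqslant h$, continuity provides $t'\in[0,t]$ and $s'\in[s,0]$ with $(\gamma_t,\gamma_{t'})=h$ and $(\gamma_s,\gamma_{s'})=h-1$. Then $(\gamma_s,\gamma_{t'})\geqslant h-1$, and so $[s',t']$ has level $h-2$. By (2.7), its width satisfies $w'-1\leqslant\theta(w-1)$.

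After $p$ such steps we have an interval of level $m-1-M-p-q$ and of width at most $1+2\theta^p+\alpha\theta^q$. Now (2.6) gives $m+1\leqslant KC+B$, and (2.4) concludes the proof. □

To prove Lemma 2.4, we use a weighted form of Gromov's chain inequality [Gro87]. The condition on the weights is Kraft's inequality from coding theory.

**Lemma 2.5.** *Let $0\leqslant j_1\leqslant\dots\leqslant j_N$ be integers with $\sum2^{-j_i}\leqslant1$. If $(z_{i-1},z_i)\geqslant H+j_i$ for $1\leqslant i\leqslant N$, then $(z_0,z_N)\geqslant H$.*

*Proof.* The case $N=1$ is clear. If $N\geqslant2$, all $j_i$ are positive. Each partial sum of $\sum2^{-j_i}$ is a multiple of the next term, so the partial sums cannot jump over $1/2$. We can therefore cut the sequence after some index $1\leqslant k<N$ into two blocks, each with sum at most $1/2$. By induction, applied with $H+1$ and $j_i-1$, both $(z_0,z_k)$ and $(z_k,z_N)$ are at least $H+1$. Hyperbolicity gives the result. □

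*Proof of Lemma 2.4.* Let $1\leqslant n\leqslant M$, and let $j_1,\dots,j_N$ be as in Lemma 2.5. We first show that
$$w_n-4\leqslant2(1-\theta)\sum_{i=1}^N\theta^{i-1}j_i+\theta^N(w_{n-1}-4). \tag{2.12}$$
Put $H=m-n+1$. By (2.5) and (2.10), for all $s\in[a,s_n]$ and $t\in[t_n,b]$,
$$|\gamma_s|+|\gamma_t|\geqslant2H+w(s,t)-4.$$
Let $\ell$ be the largest affine function of slope $1/K$ such that $|\gamma_t|\geqslant H+\ell(t)$ on $[t_n,b]$. Define an affine function $\ell^-$ of slope $-1/K$ by $\ell^-(s)+\ell(t)=w(s,t)-4$. Taking a point $t$ with $|\gamma_t|=H+\ell(t)$ in the last display, we see that $|\gamma_s|\geqslant H+\ell^-(s)$ on $[a,s_n]$. We claim that
$$\ell(t_n)\leqslant(1-\theta)\sum_{i=1}^N\theta^{i-1}j_i+\theta^N\ell(t_{n-1}). \tag{2.13}$$
The same argument applies to $\ell^-$, $s_n$ and $s_{n-1}$, and the sum of the two inequalities is (2.12).

Suppose that (2.13) fails. Define $x_0=\ell(t_n)$, and then $x_1,\dots,x_N$ by $x_{i-1}=(1-\theta)j_i+\theta x_i$. We have $x_N>\ell(t_{n-1})\geqslant x_0$. Let $k\geqslant1$ be the first index with $x_k>\ell(t_{n-1})$. If $x_i<x_{i-1}$ for some $i<N$, then $x_i<j_i\leqslant j_{i+1}$, so $x_{i+1}<x_i$. Thus once the sequence decreases, it keeps decreasing. As $x_k>x_{k-1}$, we conclude that $x_0\leqslant\dots\leqslant x_k$.

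There are therefore points $t_n=u_0\leqslant\dots\leqslant u_k=t_{n-1}$ with $\ell(u_i)=x_i$ for $i<k$, and $\ell(u_k)<x_k$. Since $\gamma$ is $1$-Lipschitz and $\ell$ has slope $1/K$,
$$(\gamma_{u_{i-1}},\gamma_{u_i})\geqslant H+\frac{\ell(u_{i-1})+\ell(u_i)-(u_i-u_{i-1})}2=H+\frac{\ell(u_{i-1})-\theta\ell(u_i)}{1-\theta}\geqslant H+j_i .$$
Lemma 2.5 gives $(\gamma_{t_n},\gamma_{t_{n-1}})\geqslant H$, contradicting (2.11). This proves (2.13), and hence (2.12).

Now take $j_i=\lceil i/M\rceil$ for all $i\geqslant1$, so that $\sum2^{-j_i}=M$. As in Lemma 2.5, the partial sums cannot jump over an integer. The sequence thus splits into $M$ consecutive blocks with sum $1$, of which only the last is infinite. Apply (2.12) with the first block for $n=M$, with the second for $n=M-1$, and so on. For $n=1$, use longer and longer initial parts of the last block, so that the term containing $w_0$ tends to zero. Composing these inequalities gives
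$$w_M-4\leqslant2(1-\theta)\sum_{i\geqslant1}\theta^{i-1}\lceil i/M\rceil=\frac2{1-\theta^M}.$$
This proves the lemma, and completes the proof of Theorem 1.1. □

## 3. Proofs of the optimality results

Both examples come from Lemma 2.1. The set $Z$ consists of two intervals glued at their endpoints. The points of the first are denoted by $\gamma_t$, and those of the second by $y_u$. We put $o=\gamma_0$. We specify a symmetric function $D$ on pairs of distinct points of a subset $Y\subseteq Z$, and set $D=-\infty$ on all other pairs. Then (2.1) only has to be checked for four distinct points of $Y$.

*Proof of Theorem 1.2.* By (2.3) and the first formula in (2.8), $A(\lambda,0,\delta)\leqslant(3K+(K-1)^2/2)\delta$. It remains to construct an example with $\delta=1$.

Let $L\geqslant3$ and $L'=2L-1$. Take $|t|\leqslant2L$ and $|u|\leqslant L'$, with $\gamma_{\pm2L}=y_{\pm L'}$, and let $d_0$ be the length metric of the resulting circle. The set $Y$ consists of $o$, of $p^\pm=\gamma_{\pm L}$, and of the $y_u$ with $u\in[-2,2]\cup\{\pm L'\}$. Put $E(u)=\min(2,2+u)$ on $[-2,2]$ and $E(\pm L')=0$. Define
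$$D(o,p^\pm)=L,\qquad D(p^-,p^+)=2L,\qquad D(y_u,y_{u'})=|u-u'|,$$
$$D(o,y_u)=\max(3,|u|+1),\qquad D(p^\pm,y_{\pm u})=|u-L+1|+E(u).$$
By inspection, $D\leqslant d_0$. Condition (2.1) says that the two largest of the three sums attached to a quadruple differ by at most $2$.

*Quadruples without $o$.* Place $y_u$ at $u$ and $p^\pm$ at $\pm(L-1)$ on the real line, where the two largest sums are always equal. Passing to $D$ increases each sum by a number in $[0,2]$, except possibly for $\{p^-,p^+,y_u,y_{u'}\}$ with $-2\leqslant u<u'\leqslant2$. In that case, let
$$S_1=D(p^-,p^+)+D(y_u,y_{u'}),\qquad S_2=D(p^+,y_u)+D(p^-,y_{u'}).$$
Then $S_2-S_1=E(u)+E(-u')-2\in[-2,2]$. The third sum is at most $S_2$, because $D(p^+,y_u)=L+1-\max(u,0)$ is nonincreasing on $[-2,2]$. So (2.1) holds.

*Quadruples containing $o$.* We must show that the two smallest Gromov products at $o$ of the other three points, computed with $D$, differ by at most $1$. Let $\bar u$ be the point of $[-2,2]$ closest to $u$. Then
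$$(y_u,y_{u'})=3-\tfrac12|\bar u-\bar u'|,\qquad(p^-,p^+)=0,\qquad(p^+,y_{L'})=L,$$
and $(p^+,y_u)=1+\frac12\max(u,0)$ for $u\neq L'$. Up to symmetry, there are four cases.

- For $y_u,y_{u'},y_{u''}$ with $u<u'<u''$, the difference is $\frac12\min(\bar u'-\bar u,\bar u''-\bar u')\leqslant1$.
- For $p^+,y_u,y_{u'}$ with $u,u'\neq L'$, all three products are at least $1$, and two of them are at most $2$.
- For $p^+,y_u,y_{L'}$, the two smallest products are $1+\frac12\max(u,0)$ and $2+\frac12\bar u$, which differ by at most $1$.
- For $p^-,p^+,y_u$, the two smallest products are $0$ and $1$.

Lemma 2.1 now yields a $1$-hyperbolic space, in which $d=D$ wherever $D=d_0$. Thus $u\mapsto y_u$ is a geodesic $G$, and $\gamma$ is geodesic on each of $[-2L,0]$, $[-L,L]$ and $[0,2L]$. In particular, $d(\gamma_s,\gamma_t)=|t-s|$ when $|t-s|\leqslant L$. Since $\gamma$ is $1$-Lipschitz and its endpoints are at distance $4L-2$, we also have $d(\gamma_s,\gamma_t)\geqslant|t-s|-2$ for all $s,t$. So $\gamma$ is a $(\lambda,0)$-quasi-geodesic once $1-2/L\geqslant1/\lambda$.

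Finally, $d(o,y_u)\geqslant D(o,y_u)=3$ for $|u|\leqslant2$, and $d(o,y_u)\geqslant2L-(L'-|u|)\geqslant3$ for $|u|\geqslant2$. Hence $d(o,G)\geqslant3$. □

*Proof of Theorem 1.3.* Rescale so that $\varepsilon=1$. For $0<x<1$, put $v(x)=\log\frac{1+x}{1-x}$, so that
$$\tanh(v(x)/2)=x,\qquad-2\log\sinh(v(x)/2)=\log(x^{-2}-1). \tag{3.1}$$
Define
$$V(x)=\sum_{i\geqslant0}v(\theta^ix),\qquad W(x)=(1-\theta)\sum_{i\geqslant0}\theta^i\log\big((\theta^ix)^{-2}-1\big).$$
Then $\Phi(\lambda)=2\log2+V(\theta)+\frac{K-1}2W(\theta)$. Moreover $W(\theta)>0$, as it is an upper Riemann sum for $\int_0^1\log(x^{-2}-1)\,dx=2\log2$.

*The upper bound.* We use (2.3)–(2.7), with $\delta=\log2$. By (2.3) and (2.4), it suffices to prove
$$g\leqslant KC+V(\theta)+\frac{K-1}2W(\theta). \tag{3.2}$$
We may assume $g\geqslant V(\theta)$.

Let $[s,t]$ have width $w$ and level $h\geqslant v=v(x)$. Define $h^*\geqslant0$ by $2e^{-h^*}=e^{v-h}-e^{-h}$. If $|\gamma_t|\leqslant h^*$, take $t'=t$. Otherwise, choose $t'\in[0,t]$ with $(\gamma_t,\gamma_{t'})=h^*$. Choose $s'$ in the same way. Applying strong hyperbolicity once for each end that has moved, we get
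$$e^{-(\gamma_{s'},\gamma_{t'})}\leqslant e^{-h}+2e^{-h^*}=e^{v-h}.$$
So $[s',t']$ has level $h-v$. The bracket in (2.7) is at most $2h^*-2h+v=-2\log\sinh(v/2)$, whence
$$w'\leqslant\theta w+(1-\theta)\log(x^{-2}-1).$$
Start from $[a,b]$, which has level $g$, and apply this step with $x=\theta^N,\theta^{N-1},\dots,\theta$ in turn. The final interval has level $g-V(\theta)$, and its width is at most $W(\theta)+o(1)$ as $N\to\infty$. Now (2.6) gives (3.2).

*An extremal profile.* Termwise differentiation gives $W'(x)=-(1-\theta)V'(x)/x$, and $W$ is a decreasing bijection from $(0,1)$ to $\mathbb R$. For $t\geqslant0$, put $\ell(t)=t/K-C$ and define $x(t)$ by $W(x(t))=2\ell(t)$. Then $\frac d{dt}V(x(t))=-(1+1/K)x(t)$. Set
$$h(t)=C+\Big(1+\frac1K\Big)\int_0^t\min(\theta,x(s))\,ds,\qquad R(t)=h(t)+\ell(t).$$
The function $h$ is nonnegative, increasing and concave. Also $R(0)=0$ and $1/K\leqslant R'\leqslant1$. Splitting the integral at $t=K(C+W(\theta)/2)$, where $x(t)=\theta$, we find
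$$\lim_{t\to\infty}h(t)=KC+\Phi(\lambda)-2\log2. \tag{3.3}$$

We claim that, for $0<t<t'$,
$$\ell(t)+\ell(t')+2\log\sinh\frac{h(t')-h(t)}2\leqslant t'-t. \tag{3.4}$$
Let $x=x(t)$ and $\xi=x(t')<x$. Since $h(t')-h(t)\leqslant V(x)-V(\xi)$, the left side minus the right side is at most
$$\Gamma(\xi)=\frac{K+1}2W(x)-\frac{K-1}2W(\xi)+2\log\sinh\frac{V(x)-V(\xi)}2 .$$
We have
$$\Gamma'(\xi)=V'(\xi)\Big(\frac\theta\xi-\coth\frac{V(x)-V(\xi)}2\Big).$$
The first factor is positive. The second decreases on $(0,x)$, and it vanishes at $\xi=\theta x$ because $V(x)-V(\theta x)=v(x)$. So $\Gamma$ is maximal at $\theta x$. Finally, $W(x)-\theta W(\theta x)=(1-\theta)\log(x^{-2}-1)$, and (3.1) gives $\Gamma(\theta x)=0$. This proves (3.4).

*The space.* Let $T$ be large and put $L=\ell(T)$. As $h$ is concave and bounded, we may assume that
$$4(h(T)-h(t))\leqslant(T-t)/K=L-\ell(t)\qquad\text{for }0\leqslant t\leqslant T. \tag{3.5}$$
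Take $|t|\leqslant T$ and $|u|\leqslant L$, with $\gamma_{\pm T}=y_{\pm L}$. The set $Y$ consists of all the $\gamma_t$ and of the $y_u$ with $|u|\leqslant2\log2$. For $t>0$ and $|u|\leqslant2\log2$, put
$$\sigma(\gamma_{\pm t})=\pm\tfrac12e^{-h(t)},\qquad\rho(\gamma_{\pm t})=R(t),$$
$$\sigma(y_u)=\tfrac12e^{-h(T)}\tanh(u/2),\qquad\rho(y_u)=h(T)+2\log(2\cosh(u/2)).$$
For distinct $z,z'\in Y\setminus\{o\}$, define
$$D(o,z)=\rho(z),\qquad D(z,z')=\rho(z)+\rho(z')+2\log|\sigma(z)-\sigma(z')|.$$
These are signed distances between horocycles in the hyperbolic plane, as in [Pen87]. Condition (2.1) reduces to Ptolemy's inequality for the real numbers $\sigma(z)$, or to the triangle inequality when one of the points is $o$. For $s,t>0$,
$$D(\gamma_{-s},\gamma_t)=\ell(s)+\ell(t)+2\log\cosh\frac{h(t)-h(s)}2, \tag{3.6}$$
while $D(\gamma_t,\gamma_{t'})$ is the left side of (3.4) for $0<t<t'$.

Equip the first interval with $d_1(s,t)=\min(|t-s|,R(|s|)+R(|t|))$, which is a metric because $R$ is $1$-Lipschitz. Equip the second with its usual metric, and let $d_0$ be obtained by gluing. Three estimates show that $D\leqslant d_0$.

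- *Two points $\gamma_s,\gamma_t$.* From $|\sigma|\leqslant1/2$, $R(t)\leqslant t$ and (3.4), we get $D\leqslant d_1$. In particular $d_1(-T,T)\geqslant D(\gamma_{-T},\gamma_T)=2L$, so gluing does not change the metric of the second interval. On the first interval $d_0\geqslant\min(d_1,2L)$, so it remains to check that $D\leqslant2L$ there. For $0<s\leqslant t$, (3.5) and (3.6) give
$$D(\gamma_s,\gamma_t)\leqslant D(\gamma_{-s},\gamma_t)\leqslant\ell(s)+\ell(t)+h(T)-h(s)\leqslant2L.$$
Also $D(o,\gamma_t)\leqslant L+h(T)\leqslant2L$ for large $T$. The other pairs follow by symmetry.

- *Two points $y_u,y_{u'}$ with $|u|,|u'|\leqslant2\log2$.* Here $D(y_u,y_{u'})=2\log(2\sinh(|u-u'|/2))\leqslant|u-u'|$.

- *A point $\gamma_t$ and a point $y_u$ with $|u|\leqslant2\log2$.* By symmetry, assume $t\geqslant0$. Since $d_1(t,-T)\geqslant R(T)$, for large $T$ we have
$$d_0(\gamma_t,y_u)\geqslant\min(L-u,\ R(T)+L+u)=L-u.$$
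If $t=0$, this exceeds the bounded quantity $\rho(y_u)$. If $t>0$, put $\Delta=h(T)-h(t)$. Using $\tanh(u/2)\leqslant3/5$, the inequality $1+\frac52(e^\Delta-1)\leqslant e^{5\Delta/2}$, and (3.5), we get
$$D(\gamma_t,y_u)=\ell(t)-u-\Delta+2\log\Big(1+\frac{e^\Delta-1}{1-\tanh(u/2)}\Big)\leqslant\ell(t)-u+4\Delta\leqslant L-u .$$

Lemma 2.1 yields a strongly hyperbolic space in which $u\mapsto y_u$ is a geodesic, $\gamma$ is $1$-Lipschitz, and $d(o,\gamma_t)=R(|t|)$. The path $\gamma$ satisfies (2.2): use $R'\geqslant1/K$ for parameters on the same side of $0$, and (3.6) otherwise. Moreover,
$$d(o,y_u)\geqslant h(T)+2\log2\qquad\text{for all }|u|\leqslant L.$$
This follows from $d\geqslant D$ when $|u|\leqslant2\log2$, and from $d(o,y_u)\geqslant R(T)-(L-|u|)=h(T)+|u|$ otherwise.

*The quasi-geodesic.* For every $t\in[-T,T]$, attach a new segment of length $C/2$ at $\gamma_t$, and let $f(t)$ be its free end. This preserves (2.1). Indeed, a quadruple meets finitely many segments, so it is enough to glue two spaces satisfying (2.1) at one point. If a quadruple has two points on each side, its two largest sums are equal. If one point is alone on its side, moving it to the gluing point changes the three sums by the same amount.

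For $s\neq t$, we have $d(f(s),f(t))=d(\gamma_s,\gamma_t)+C$. By (2.2), the map $t\mapsto f(\lambda t)$ therefore parametrizes a $(\lambda,C)$-quasi-geodesic $Q$. The points $y_u$, together with the segments attached for $t=\pm T$, form a geodesic $G$ between its endpoints. Finally,
$$HD(Q,G)\geqslant d(f(0),G)\geqslant C/2+h(T)+2\log2 .$$
By (3.3), the right side tends to $(K+\frac12)C+\Phi(\lambda)$ as $T\to\infty$. □

Every $\delta$-hyperbolic space embeds isometrically in a geodesic $\delta$-hyperbolic space [BS00, Theorem 4.1]. Our lower bounds for $A(\lambda,C,\delta)$ therefore remain valid if one only considers geodesic spaces.
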